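\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fH}{\mathfrak H}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{Countable Random Sets: Exact Criteria for Uniqueness in Law}

\begin{abstract}
Herriger showed that the law of a $\sigma$-finite or constructive countable random set is determined by its hitting probabilities, or its counts, on suitable classes of sets. On Souslin spaces we replace these sufficient conditions by necessary and sufficient ones, valid for every countable random set. In particular, we find exactly which constructive sets are determined by the hitting probabilities of closed sets, and obtain a sharp form of R\'enyi's theorem.

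We then examine the role of constructiveness. A law is constructive if and only if its intensity is s-finite. Without constructiveness, uniqueness fails for every bounded level of the Borel hierarchy. For random sets defined on the Lebesgue interval, the assertion that closed sets always suffice is independent of ZFC.

\medskip
\noindent Keywords: Constructiveness; countable random sets; determining classes; hitting functions; Poisson processes; uniqueness in law

\medskip
\noindent Mathematics Subject Classification: Primary 60G55, 60D05; Secondary 28A05, 03E35
\end{abstract}

\section{Introduction}

Our state space $(S,\cS)$ is a non-empty measurable space whose diagonal belongs to $\cS\otimes\cS$. We use the terminology of Kingman \cite{Ki} and Herriger \cite{He}. The set $C(S)$ of countable subsets of $S$ carries the $\sigma$-field $\mathcal C(\cS)$ generated by the counts $N_A(M)=|M\cap A|$, $A\in\cS$. A random element $\pi$ of $C(S)$ is a \emph{cr-set}. It has a law $P_\pi$, an \emph{intensity} $A\mapsto\mathbb E N_A(\pi)$ and a \emph{hitting function}
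\[ T_\pi(A)=P(\pi\cap A\neq\emptyset). \]
It is \emph{constructive} if it is a countable union of finite cr-sets; this is the constructive countability of Kendall \cite{Ke}. It is \emph{$\sigma$-finite on} $\cL\subseteq\cS$ if $S$ is covered by countably many members of $\cL$ on which $\pi$ is finite.

Probability spaces are arbitrary and are completed when necessary. We call $S$ \emph{Souslin} if it is a metric space that is a continuous image of a Polish space, and $\cS$ is its Borel $\sigma$-field. All Borel subsets of Polish spaces are Souslin. A $\cup$-stable class is understood to contain $\emptyset$, and $\cL_\sigma$ is the class of countable unions of members of $\cL$.

We say that $\cL\subseteq\cS$ \emph{determines} $\pi$ if every cr-set $\pi'$ with $T_{\pi'}=T_\pi$ on $\cL$ has the law of $\pi$. The study of such classes goes back to R\'enyi \cite{Re} and M\"onch \cite{Mo}, who assumed finiteness on bounded sets. The strongest results known to us without that assumption are Herriger's. By \cite[Theorem 1.3]{He}, a generating ring determines each cr-set that is $\sigma$-finite on it. On separable metric spaces, \cite[Theorem 1.6]{He} shows that $T_\pi=T_{\pi'}$ on closed sets implies $P_\pi=P_{\pi'}$ in each of these cases:
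\begin{enumerate}
\item[a)] $\pi$ and $\pi'$ are constructive;
\item[b)] $\pi$ is constructive, and $T_\pi(A)=0$ implies $T_{\pi'}(A)=0$;
\item[c)] $\pi$ is constructive, and $T_\pi=T_{\pi'}$ on all $G_\delta$-sets.
\end{enumerate}
Our first theorem contains all four statements and supplies a converse. It makes no assumption of finiteness or constructiveness.

\begin{theorem}\label{main}
Let $\cL\subseteq\cS$ be $\cup$-stable and let $\pi$ be a cr-set.
\begin{enumerate}
\item[a)] Let $S$ be Souslin. Then $\cL$ determines $\pi$ if and only if for each $A\in\cS$ there is a countable $\cE\subseteq\cL$ such that almost surely
\begin{enumerate}
\item[(O)] if $\pi\cap A=\emptyset$, then $A\subseteq\bigcup\{E\in\cE\mid\pi\cap E=\emptyset\}$;
\item[(I)] if $\pi\cap A\neq\emptyset$, then $\emptyset\neq\pi\cap E\subseteq A$ for some $E\in\cE$.
\end{enumerate}
\item[b)] On every state space the criterion is sufficient when \emph{(O)} is replaced by
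\begin{equation}\label{outer}
T_\pi(A)=\inf\{T_\pi(G)\mid A\subseteq G\in\cL_\sigma\},\qquad \inf\emptyset:=1.
\end{equation}
\end{enumerate}
\end{theorem}

Condition (O) says that the test sets would notice the insertion of a point of $A$, and (I) says that they would notice the deletion of $\pi\cap A$. These are thus the only two obstructions to uniqueness. The same principle applies to counts, for which \cite[Theorem 1.1]{He} requires both cr-sets to be $\sigma$-finite on the generator.

\begin{theorem}\label{counts}
Let $S$ be Souslin, let $\cL$ be a $\cap$-stable generator of $\cS$ and let $\pi$ be a cr-set. The finite-dimensional distributions of $(N_L(\pi))_{L\in\cL}$ determine $P_\pi$ among the laws of all cr-sets if and only if for each $A\in\cS$ there is a countable $\cE\subseteq\cL$ such that almost surely
\begin{enumerate}
\item[(i)] if $\pi\cap A=\emptyset$, then $A\subseteq\bigcup\{E\in\cE\mid N_E(\pi)<\infty\}$;
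\item[(ii)] if $\pi\cap A\neq\emptyset$, then $N_{E\setminus A}(\pi)<N_E(\pi)$ for some $E\in\cE$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section 3. The following example shows that a countable ring can determine a cr-set that is not $\sigma$-finite at all.

\begin{example}\label{ex1}
{\bf (Fixed and Random Accumulation)} Let $\lambda$ be Lebesgue measure, and let $\pi_0$ be a constructive Poisson process on $\R$ with intensity $\sum_n\lambda(\,\cdot\,\cap(-\frac1n,\frac1n))$. Let $\tau=\pi_0+\zeta$, where $\zeta$ is standard normal and independent of an enumeration of $\pi_0$. By \cite[Example 1.9]{He}, $\tau$ is not $\sigma$-finite. The finite unions of rational intervals $(a,b]$ determine $\tau$, but they do not determine $\pi_0$.
\end{example}

For closed sets the criterion takes a simpler form. The next theorem says exactly when the additional hypotheses in cases a)--c) above can be omitted.

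\begin{theorem}\label{closed}
Let $S$ be Souslin and let $\pi$ be a constructive cr-set. The following are equivalent.
\begin{enumerate}
\item[(i)] The closed sets determine $\pi$.
\item[(ii)] There are closed sets $F_1,F_2,\ldots$ such that
\[ S\setminus\bigcup\{F_n\mid N_{F_n}(\pi)<\infty\}\quad\text{is almost surely countable.} \]
\end{enumerate}
If (ii) fails, there are a cr-set $\rho$ and a $G_\delta$-set $B$ with $T_\rho=T_\pi$ on closed sets and $T_\pi(B)=0<T_\rho(B)$. The implication (ii)$\Rightarrow$(i) holds without constructiveness.
\end{theorem}

By Baire's theorem, even the non-random set $\Q\subseteq\R$ violates (ii). For Poisson processes we obtain the following result, to be compared with \cite[Corollary 1.7]{He}, where $\pi$ is assumed constructive. A measure is \emph{s-finite} if it is a countable sum of finite measures.

\begin{corollary}\label{renyi}
{\bf (R\'enyi's Theorem, Sharp Version)} Let $S$ be Souslin and let $\mu$ be an s-finite measure vanishing on singletons. The following are equivalent.
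\begin{enumerate}
\item[(i)] Every cr-set $\pi$ with $P(\pi\cap F=\emptyset)=e^{-\mu(F)}$ for all closed $F$ is a Poisson process with intensity $\mu$.
\item[(ii)] $S$ is a countable union of closed sets of finite $\mu$-measure.
\end{enumerate}
\end{corollary}

Theorem \ref{closed} and its corollary are proved in Section 4. In Section 5 we turn to uniqueness within the constructive laws, which we first characterise. A finite measure $\nu$ \emph{dominates} $\pi$ if $\nu(A)=0$ implies $T_\pi(A)=0$.

\begin{theorem}\label{constr}
For a cr-set $\pi$ in a Souslin space the following are equivalent.
\begin{enumerate}
\item[(i)] $\pi$ has the law of a constructive cr-set.
\item[(ii)] The intensity of $\pi$ is s-finite.
\item[(iii)] $\pi$ is dominated by a finite measure.
\end{enumerate}
\end{theorem}

This leads to the exact form of case a) of Herriger's theorem.

\begin{theorem}\label{two}
Let $\cL\subseteq\cS$ be $\cup$-stable.
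\begin{enumerate}
\item[a)] Any two constructive cr-sets whose hitting functions agree on $\cL$ are equal in law if and only if, for every finite measure $\nu$, each $A\in\cS$ differs from a member of $\cL_\sigma$ by a $\nu$-null set.
\item[b)] Let $S$ be Souslin and $\pi$ constructive. Then $P_\pi$ is the only constructive law with these hitting probabilities on $\cL$ if and only if, for every finite $\nu$ dominating $\pi$, the criterion of Theorem \ref{main}\,a) holds for
\[ \cL^\nu=\{L\cup B\mid L\in\cL,\ B\in\cS,\ \nu(B)=0\}. \]
\end{enumerate}
\end{theorem}

It remains to ask whether closed sets, or at least $G_\delta$-sets, determine every cr-set. They do not, and one may then hope that exotic probability spaces are to blame. Section 6 settles both questions.

\begin{theorem}\label{all}
\begin{enumerate}
\item[a)] A $\cup$-stable class $\cL\subseteq\cS$ determines every cr-set if and only if $\cL_\sigma=\cS$. In particular, no bounded level of the Borel hierarchy of an uncountable Polish space does so.
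\item[b)] If ZFC is consistent, the following statement is independent of ZFC:
\begin{enumerate}
\item[$(*)$] In every separable metric space, two cr-sets defined on $([0,1],\lambda)$ are equal in law whenever their hitting functions agree on closed sets.
\end{enumerate}
\end{enumerate}
\end{theorem}

The restriction to Souslin spaces cannot simply be removed from our equivalences.

\begin{example}\label{ex2}
{\bf (Irregular State Spaces)} There is a separable metric space on which the criterion of Theorem \ref{main}\,a) is not sufficient. Under the continuum hypothesis there is one on which the implication (i)$\Rightarrow$(ii) of Theorem \ref{closed} fails.
\end{example}

Examples \ref{ex1} and \ref{ex2} are discussed at the end of Section 6.

\section{Analytic Sets and Directed Limits}

We begin with facts from \cite[Section 2, Corollary 3.2, Proposition 5.1]{He}. There is a refining sequence of finite measurable partitions $\cZ_n$ of $S$ that eventually separates any two points. The \emph{void events} $\{N_A=0\}$ generate $\mathcal C(\cS)$. Hence a map into $C(S)$ is a cr-set as soon as its hitting events are measurable, and $T_\pi$ determines $P_\pi$. Hitting functions are monotone, subadditive and continuous from below.

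A constructive cr-set has the form $\{X_1,X_2,\ldots\}$ on the event $\{\pi\ne\emptyset\}$, with random variables $X_n$ \cite[Theorem 1.8]{He}. It is therefore dominated by $\sum_n2^{-n}P_{X_n}$. The next lemma is the mechanism behind case a) of Herriger's theorem.

\begin{lemma}\label{dom}
Let $\nu$ dominate $\pi$ and $\pi'$, and let $\cL$ be $\cup$-stable. Suppose that each $A\in\cS$ differs from a member of $\cL_\sigma$ by a $\nu$-null set. If $T_\pi=T_{\pi'}$ on $\cL$, then $P_\pi=P_{\pi'}$.
\end{lemma}

\begin{proof}
The hitting functions agree on $\cL_\sigma$ by continuity from below, and neither is affected by $\nu$-null sets.
\end{proof}

By regularity of finite Borel measures, the lemma applies to the closed sets of a metric space.

We also use the following classical results. Souslin subsets of Polish spaces are called analytic; they are universally measurable \cite[21.10]{Kec}. Let $Y_1,Y_2$ be Polish and let $W\subseteq Y_1\times Y_2$ be analytic, with sections $W_z$, $z\in Y_1$.
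\begin{enumerate}
\item[(A1)] The set $\{z\mid W_z\ne\emptyset\}$ is analytic.
\item[(A2)] The set $\{z\mid W_z\text{ is uncountable}\}$ is analytic (Mazurkiewicz and Sierpi\'nski, \cite[29.19]{Kec}).
\item[(A3)] If all $W_z$ are countable, then $W$ is covered by the graphs of countably many Borel maps $Y_1\to Y_2$ (Lusin, \cite[35.13 and 18.10]{Kec}).
\end{enumerate}
A Souslin space $S$ is regarded as an analytic subset of its completion $\hat S$.

\begin{lemma}\label{stab}
Let $H_\cE$ be events indexed by the countable subfamilies $\cE$ of a given family, and let them decrease as $\cE$ grows. Then there is $\cE_0$ such that $H_\cE=H_{\cE_0}$ almost surely for each $\cE\supseteq\cE_0$.
\end{lemma}

\begin{proof}
Let $\cE_0$ be the union of a sequence along which $P(H_\cE)$ tends to its infimum.
\end{proof}

All our non-constructive cr-sets come from the next lemma. Random sets with prescribed hitting functions and no separability were constructed, in a different setting, by Ross \cite{Ro}. Here the values must be countable, and we achieve this with the standard two-valued measure on a countably directed set. Let $\Lambda$ be the set of all countable subfamilies of $\cS$.

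\begin{lemma}\label{limit}
Let $\pi$ be a cr-set on $(\Omega,\mathcal F,P)$. For $\cA\in\Lambda$ let $X_\cA$ be a map from $\Omega$ to the subsets of $S$ with $\pi\subseteq X_\cA$. Suppose that $X_\cA$ decreases as $\cA$ grows and that $\{X_\cA\cap A\ne\emptyset\}\in\mathcal F$ for all $A\in\cS$. Then there are a probability measure $P'$ on a $\sigma$-field in $\Omega\times\Lambda$ and a cr-set $\rho$ on this space such that
\begin{enumerate}
\item[(i)] $P'(H\times\{\cA\mid\cA\supseteq\cA_0\})=P(H)$ for all $H\in\mathcal F$ and $\cA_0\in\Lambda$;
\item[(ii)] $\pi(\omega)\subseteq\rho(\omega,\cA)\subseteq X_\cA(\omega)$ for all $(\omega,\cA)$;
\item[(iii)] $T_\rho(A)=\min_{\cA\in\Lambda}P(X_\cA\cap A\ne\emptyset)$ for all $A\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $G\subseteq\Omega\times\Lambda$ measurable if there are $H\in\mathcal F$ and $\cA_0\in\Lambda$ such that, for each $\cA\supseteq\cA_0$, the section $\{\omega\mid(\omega,\cA)\in G\}$ differs from $H$ by a null set. Put $P'(G)=P(H)$. Any countably many elements of $\Lambda$ have an upper bound. Hence $P'$ is well defined, the measurable sets form a $\sigma$-field, and countable additivity can be checked on a single section. Property (i) is clear.

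Using the axiom of choice, form $\rho(\omega,\cA)$ by adding to $\pi(\omega)$ one point from each non-empty set $X_\cA(\omega)\cap A$ with $A\in\cA$. This set is countable and satisfies (ii). Now fix $A\in\cS$. For $\cA\ni A$, the section of $\{\rho\cap A\ne\emptyset\}$ at $\cA$ equals $\{X_\cA\cap A\ne\emptyset\}$. By Lemma \ref{stab} these events stabilise. So $\{\rho\cap A\ne\emptyset\}$ is measurable and has the probability stated in (iii).
\end{proof}

\section{Determining Classes}

We prove Theorems \ref{main} and \ref{counts} together. Put $c=1$ in the setting of the first and $c=\infty$ in the setting of the second, and let
\[ \fH=\sigma(N_L\wedge c\mid L\in\cL). \]
In both cases, the data for $\pi$ and $\pi'$ agree exactly when $P_\pi=P_{\pi'}$ on $\fH$. For $c=1$ this uses that the void events of a $\cup$-stable class form a $\cap$-stable family. For countable $\cE\subseteq\cL$ put
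\[ U_\cE=\bigcup\{E\in\cE\mid N_E(\pi)<c\},\qquad X_\cE=\pi\cup(S\setminus U_\cE). \]
The conditions in both theorems then read as follows.
\begin{enumerate}
\item[(O$_c$)] If $\pi\cap A=\emptyset$, then $A\subseteq U_\cE$.
\item[(I$_c$)] If $\pi\cap A\ne\emptyset$, then $N_{E\setminus A}(\pi)\wedge c<N_E(\pi)\wedge c$ for some $E\in\cE$.
\end{enumerate}
Both persist when $\cE$ is enlarged, so we may treat them separately.

Call $\mathsf D\in\mathcal C(\cS)$ \emph{certified} if it has a subset $\mathsf G\in\fH$ with $P_\pi(\mathsf G)=P_\pi(\mathsf D)$. The certified sets include $\fH$ and are closed under countable unions and countable intersections. If $P_{\pi'}=P_\pi$ on $\fH$, then
\begin{equation}\label{cert}
P_{\pi'}(\mathsf D)\ge P_\pi(\mathsf D)\quad\text{for every certified }\mathsf D.
\end{equation}

\begin{prop}\label{suff}
Let the state space be arbitrary. Suppose that, for each $A\in\cS$, the void event $\{N_A=0\}$ is certified and \emph{(I$_c$)} holds almost surely for some $\cE$. Then $P_{\pi'}=P_\pi$ on $\fH$ implies $P_{\pi'}=P_\pi$.
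\end{prop}

\begin{proof}
For $B\in\cS$ and an integer $k\ge0$ we have
\[ \{N_B\le k\}=\bigcap_{n}\ \bigcup_{J\subseteq\cZ_n,\ |J|\le k}\{N_{B\setminus\bigcup J}=0\}, \]
so this set is certified. Given $A$, choose $\cE$ as in (I$_c$). The set
\[ \bigcup_{E\in\cE}\ \bigcup_{0\le k<c}\{N_E>k\}\cap\{N_{E\setminus A}\le k\} \]
is certified and contained in $\{N_A\ne0\}$. By (I$_c$) the two sets have the same $P_\pi$-measure. Thus both $\{N_A=0\}$ and its complement are certified, and (\ref{cert}) gives $T_{\pi'}(A)=T_\pi(A)$.
\end{proof}

For the next two lemmas let $S$ be Souslin. The \emph{pattern} of $M\in C(S)$ is
\[ \xi(M)=\big(1\{N_E(M)\ge c\}\big)_{E\in\cE}\in\{0,1\}^\cE. \]
The map $\xi$ is $\fH$-measurable. For $z\in\{0,1\}^\cE$ put $R(z)=S\setminus\bigcup\{E\in\cE\mid z_E=0\}$, so that $S\setminus U_\cE=R(\xi(\pi))$. The relation $x\in R(z)$ is Borel in $\{0,1\}^\cE\times S$. By (A1), the set
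\[ W_A=\{z\mid R(z)\cap A\ne\emptyset\} \]
is analytic for each $A\in\cS$. In particular, the hitting events of $X_\cE$ are measurable.

\begin{lemma}\label{void}
If \emph{(O$_c$)} holds almost surely for $A$ and $\cE$, then $\{N_A=0\}$ is certified.
\end{lemma}

\begin{proof}
Choose a Borel set $D$ disjoint from $W_A$ such that $\xi(\pi)\in D\cup W_A$ almost surely. By (O$_c$), we have $\xi(\pi)\in D$ almost surely on $\{\pi\cap A=\emptyset\}$. If $c=1$, then $\{\xi\in D\}\subseteq\{N_A=0\}$, and we are done.

Let $c=\infty$. For $E\in\cL$ and $B\in\cS$ let $n_{E,B}$ equal $N_{E\cap B}$ on $\{N_E<\infty\}$ and $0$ elsewhere. The sets $B$ for which $n_{E,B}$ is $\fH$-measurable form a Dynkin system containing $\cL$, so they exhaust $\cS$. Therefore
\[ \mathsf G=\{\xi\in D\}\cap\bigcap_{E\in\cE}\{n_{E,A}=0\} \]
belongs to $\fH$. For $M\in\mathsf G$, the set $A$ is covered by members $E$ of $\cE$ with $M\cap E\cap A=\emptyset$. So $\mathsf G\subseteq\{N_A=0\}$, and $\pi\in\mathsf G$ almost surely on $\{\pi\cap A=\emptyset\}$.
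\end{proof}

\begin{lemma}\label{max}
There is a cr-set $\rho$ with $P_\rho=P_\pi$ on $\fH$ and
\[ T_\rho(A)=\min\{P(X_\cE\cap A\ne\emptyset)\mid\cE\subseteq\cL\text{ countable}\},\qquad A\in\cS. \]
\end{lemma}

\begin{proof}
Apply Lemma \ref{limit} to the sets $X_{\cA\cap\cL}$. This gives the formula for $T_\rho$. Fix $L\in\cL$ and let $\cA\ni L$. If $N_L(\pi(\omega))<c$, then $X_{\cA\cap\cL}(\omega)\cap L=\pi(\omega)\cap L$, so $\rho(\omega,\cA)$ and $\pi(\omega)$ agree on $L$. Otherwise both have at least $c$ points in $L$. By Lemma \ref{limit}\,(i), it follows that $N_L(\rho)\wedge c=N_L(\pi)\wedge c$ almost surely. Hence the laws agree on $\fH$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{counts}]
Sufficiency on Souslin spaces follows from Lemma \ref{void} and Proposition \ref{suff}. For Theorem \ref{main}\,b), choose $G_k\in\cL_\sigma$ with $G_k\supseteq A$ and $T_\pi(G_k)\to T_\pi(A)$. Then $\bigcup_k\{N_{G_k}=0\}$ certifies $\{N_A=0\}$. If $A$ has no superset in $\cL_\sigma$, then $T_\pi(A)=1$ and the empty set does so. Proposition \ref{suff} applies again.

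For necessity, suppose that $P_\pi$ is determined by its restriction to $\fH$, and fix $A\in\cS$. The cr-set of Lemma \ref{max} satisfies $T_\rho(A)=T_\pi(A)$. So $P(X_\cE\cap A\ne\emptyset)=P(\pi\cap A\ne\emptyset)$ for some $\cE$. Since $\pi\subseteq X_\cE$, this is (O$_c$).

The event on which (I$_c$) fails is
\[ H_\cE=\{\pi\cap A\ne\emptyset\}\cap\bigcap_{E\in\cE}\{N_{E\setminus A}(\pi)\wedge c=N_E(\pi)\wedge c\}. \]
Choose $\cE_0$ by Lemma \ref{stab}. Let $\pi'=\pi\setminus A$ on $H_{\cE_0}$ and $\pi'=\pi$ elsewhere. For each $L\in\cL$ we have $H_{\cE_0}=H_{\cE_0\cup\{L\}}$ almost surely, and hence $N_L(\pi')\wedge c=N_L(\pi)\wedge c$ almost surely. Thus $P_{\pi'}=P_\pi$. As $T_{\pi'}(A)=T_\pi(A)-P(H_{\cE_0})$, we get $P(H_{\cE_0})=0$.
\end{proof}

\begin{remark}\rm
Theorem \ref{main}\,b) contains Herriger's results on hitting functions in their full generality. For \cite[Theorem 1.6]{He}, let $\nu$ dominate $\pi$. Each Borel set lies between an $F_\sigma$-set and a $G_\delta$-set that differ by a $\nu$-null set. So (I) holds with closed sets. Condition (\ref{outer}) holds for the $G_\delta$-sets, which gives case c). It also holds for the unions of a closed set and a $\nu$-null set. This gives cases a) and b), in which $\nu$ can be chosen to dominate $\pi'$ too.

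For \cite[Theorem 1.3]{He}, let the sets $R_n$ of the ring $\cL$ cover $S$, with $\pi\cap R_n$ finite. A countable subring that separates points and contains all $R_n$ isolates each point of $\pi$, which gives (I). By \cite[Theorem 5.4]{He} there are $G_n\in\cL_\sigma$ containing $A$ with $T_\pi((G_n\setminus A)\cap R_n)\le\varepsilon2^{-n}$. The sets $\bigcup_n(G_n\cap R_n)$ then give (\ref{outer}).
\end{remark}

\section{Hitting Probabilities of Closed Sets}

In this section $S$ is Souslin, $\cL$ is the class of closed sets and $c=1$. Thus $X_\cE=R(\xi(\pi))$ is a $G_\delta$-set containing $\pi$.

We need to hit an infinite random set with an open set of small measure. The next lemma is an elementary relative of Mokobodzki's theorem \cite{Mk}, which links countability of sections to domination of capacities by measures.

\begin{lemma}\label{small}
Let $\nu$ be a finite measure on $S$. Let $\Gamma$ be a map from $\Omega$ to the subsets of $S$ with measurable hitting events, and let $\Gamma$ be infinite on the event $H$. For each $\varepsilon>0$ there is an open set $O$ with $\nu(O)<\varepsilon$ that meets $\Gamma$ almost surely on $H$.
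\end{lemma}

\begin{proof}
Fix $p\in(0,1)$. The number $r_n$ of cells of $\cZ_n$ meeting $\Gamma$ tends to infinity on $H$. Choose $n$ with $\mathbb E[1_H(1-p)^{r_n}]\le p$. Select each cell of $\cZ_n$ independently with probability $p$, and let $B$ be the union of the selected cells. Averaging over the selection shows that some such $B$ satisfies
\[ \nu(B)+P(H\cap\{\Gamma\cap B=\emptyset\})\le p\,(\nu(S)+1). \]
Do this for a sequence $p_j$ with $\sum_jp_j(\nu(S)+1)<\varepsilon$. The union of the resulting sets has measure less than $\varepsilon$ and meets $\Gamma$ almost surely on $H$. Outer regularity of $\nu$ gives $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Condition (ii) is equivalent to
\begin{equation}\label{ctble}
X_\cE\text{ is almost surely countable for some countable }\cE\subseteq\cL.
\end{equation}
Clearly (\ref{ctble}) implies (ii). Conversely, let $\cE$ consist of the intersections of the $F_n$ with the closures of the members of a countable base. If $x\in F_n\setminus\pi$ and $\pi\cap F_n$ is finite, then $x$ lies in one of these intersections that misses $\pi$. So (ii) implies (\ref{ctble}).

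\emph{Step 1: (\ref{ctble}) implies (i).} Let $Q$ be the completed law of $\xi(\pi)$. By (A2) there is a Borel set $D$ with $Q(D)=1$ such that $R(z)$ is countable for all $z\in D$. By (A3) there are Borel maps $g_n:\{0,1\}^\cE\to\hat S$ with $R(z)\subseteq\{g_1(z),g_2(z),\ldots\}$ for $z\in D$. Define a finite measure on $\cS$ by
\[ \nu(A)=\sum_n2^{-n}Q(g_n^{-1}(A)); \]
the preimages are analytic and hence measurable. Suppose that $T_{\pi'}=T_\pi$ on closed sets. Then $\xi(\pi')$ has law $Q$, and $\pi'\subseteq R(\xi(\pi'))$. So $\nu$ dominates $\pi'$, and in particular it dominates $\pi$. Lemma \ref{dom} gives $P_{\pi'}=P_\pi$. Constructiveness has not been used.

\emph{Step 2: a stable kernel.} From now on suppose that (\ref{ctble}) fails. Let $f:Y\to S$ be a continuous surjection from a Polish space, and let $V_1=Y,V_2,\ldots$ be a base of $Y$. By (A2) the sets
\[ H_{k,\cE}=\{X_\cE\cap f(V_k)\text{ is uncountable}\} \]
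are events. By Lemma \ref{stab} there is a single $\cE_0$ at which they stabilise for all $k$. Write $H_k=H_{k,\cE_0}$; then $P(H_1)>0$. Define a closed subset of $Y$ by
\[ K(\omega)=Y\setminus\bigcup\{V_k\mid\omega\notin H_k\}. \]
By this definition, $X_{\cE_0}\cap f(Y\setminus K)$ is countable. Hence, for all $\cE\supseteq\cE_0$ and all $k$,
\begin{equation}\label{kernel}
X_\cE\cap f(V_k\cap K)\text{ is uncountable on }H_{k,\cE}.
\end{equation}
Taking $\cE=\cE_0$ shows that $V_k\cap K\ne\emptyset$ exactly on $H_k$. For each $\cE\supseteq\cE_0$ we have $H_{k,\cE}=H_k$ almost surely. So (\ref{kernel}) shows that $f^{-1}(X_\cE)\cap K$ is almost surely a dense $G_\delta$-subset of $K$.

\emph{Step 3: a null set that meets every $X_\cE$.} Let $\nu$ dominate $\pi$. The relation $y\in K$ is Borel in $y$ and the sequence $(1_{H_k})_k$. By (A1), the sets $\Gamma_k=f(V_k\cap K)$ therefore have measurable hitting events. By (\ref{kernel}), $\Gamma_k$ is infinite on $H_k$. Lemma \ref{small} provides open sets $O_{j,k}$ with $\nu(O_{j,k})<2^{-j-k}$ that meet $\Gamma_k$ almost surely on $H_k$. Then
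\[ B=\bigcap_j\bigcup_kO_{j,k} \]
is a $\nu$-null $G_\delta$-set, so $T_\pi(B)=0$. Almost surely, each $f^{-1}(\bigcup_kO_{j,k})\cap K$ is open and dense in $K$.

On $H_1$ the space $K$ is non-empty and Polish. For $\cE\supseteq\cE_0$, Step 2 and Baire's theorem now give $X_\cE\cap B\ne\emptyset$ almost surely on $H_1$. The same holds for every $\cE$, since $X_\cE\supseteq X_{\cE\cup\cE_0}$. The cr-set of Lemma \ref{max} thus has $T_\rho=T_\pi$ on closed sets and $T_\rho(B)\ge P(H_1)>0$. In particular, (i) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{renyi}]
There is a constructive Poisson process $\pi$ with intensity $\mu$; see \cite[Section 2.5]{Ki} and \cite[Remark 6.1]{He}. Statement (i) says that the closed sets determine it. Almost surely, $N_F(\pi)$ is finite if $\mu(F)<\infty$ and infinite otherwise. By Theorem \ref{closed}, (i) therefore holds exactly when countably many closed sets of finite measure cover all but countably many points. Since singletons are closed and null, this is (ii).
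\end{proof}

\section{Constructiveness}

The difficulty in Theorem \ref{constr} is that $\pi$ need not have any measurable selection. We construct random measures subordinate to $\pi$ and sample from them. Tsirelson \cite[Section 3]{Ts} used Kellerer's duality theorem \cite{Kel} to obtain randomised selections of sets that are already enumerated. We use the same idea in its finite form, the max-flow min-cut theorem, which needs no measurable graph.

Call a sub-probability kernel $m$ from $\Omega$ to $S$ \emph{subordinate} to $\pi$ if, for each $A\in\cS$, we have $m(A)=0$ almost surely on $\{\pi\cap A=\emptyset\}$. In that case
\begin{equation}\label{sub}
\mathbb E\,m(A)\le P(m(A)>0)\le T_\pi(A).
\end{equation}

\begin{lemma}\label{flow}
Let $S=\{0,1\}^\N$ and let $\nu$ dominate $\pi$. For each $A_0\in\cS$ and $\varepsilon>0$ there is a subordinate kernel $m$ with $\mathbb E\,m(A_0)\ge T_\pi(A_0)-\varepsilon$.
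\end{lemma}

\begin{proof}
A kernel subordinate to $\pi\cap A_0$ is subordinate to $\pi$ and is almost surely concentrated on $A_0$. So we may assume $A_0=S$.

There is $\delta>0$ such that $\nu(B)<\delta$ implies $P(\emptyset\ne\pi\subseteq B)\le\varepsilon$. Otherwise choose $B_j$ with $\nu(B_j)\le2^{-j}$ and $P(\emptyset\ne\pi\subseteq B_j)>\varepsilon$. With probability at least $\varepsilon$, infinitely many of these events occur. Then $\pi$ hits the $\nu$-null set $\limsup_jB_j$, a contradiction. With $a=1/\delta$ it follows that
\begin{equation}\label{cut}
a\nu(B)+T_\pi(S\setminus B)\ge T_\pi(S)-\varepsilon\qquad\text{for all }B\in\cS.
\end{equation}

Let $\cZ$ be a finite measurable partition of $S$, and let $J(\pi)$ be the set of cells hit by $\pi$. Consider the network with the following edges:
\begin{itemize}
\item from the source to each $Z\in\cZ$, with capacity $a\nu(Z)$;
\item from $Z$ to each $J\subseteq\cZ$ with $Z\in J$, with infinite capacity;
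\item from $J$ to the sink, with capacity $P(J(\pi)=J)$.
\end{itemize}
A finite cut has capacity at least $a\nu(B)+T_\pi(S\setminus B)$, where $B$ is the union of the cells on the side of the sink. By (\ref{cut}) there is a flow $\varphi$ of value at least $T_\pi(S)-\varepsilon$. Summing over the pairs with positive flow, put
\[ \gamma_\cZ(H,A)=\sum_{Z,J}\varphi(Z,J)\,P(H\mid J(\pi)=J)\,\frac{\nu(A\cap Z)}{\nu(Z)},\qquad H\in\mathcal F,\ A\in\cS. \]
This function is additive in each argument and satisfies
\begin{equation}\label{gamma}
0\le\gamma_\cZ(H,A)\le\min\{P(H),a\nu(A)\},\qquad\gamma_\cZ(\Omega,S)\ge T_\pi(S)-\varepsilon.
\end{equation}
Moreover, $\gamma_\cZ(\{\pi\cap A=\emptyset\},A)=0$ whenever $A$ is a union of cells.

Direct the partitions by refinement. By Tychonoff's theorem the net $(\gamma_\cZ)$ has a pointwise cluster point $\gamma$. It satisfies (\ref{gamma}), and $\gamma(\{\pi\cap A=\emptyset\},A)=0$ for every $A\in\cS$. It is additive in each argument, and by (\ref{gamma}) it is countably additive in each argument.

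For clopen $A$ let $g_A$ be a density of $\gamma(\cdot,A)$ with respect to $P$, with values in $[0,1]$. There are only countably many clopen sets, so $A\mapsto g_A(\omega)$ is additive for all $\omega$ outside one null set. By compactness it extends to a Borel measure $m(\omega,\cdot)$. Put $m=0$ on the null set; then $m$ is a kernel. For each $H$, the measures $A\mapsto\mathbb E[1_Hm(A)]$ and $\gamma(H,\cdot)$ agree on clopen sets and hence on $\cS$. So $m$ is subordinate, and $\mathbb E\,m(S)\ge T_\pi(S)-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constr}]
Assume (i). The intensity depends only on the law, so we may suppose that $\pi=\{X_1,X_2,\ldots\}$ on $\{\pi\ne\emptyset\}$. Its intensity is the sum of the finite measures
\[ A\mapsto P(\pi\ne\emptyset,\ X_n\in A\setminus\{X_1,\ldots,X_{n-1}\}), \]
which gives (ii). If the intensity is $\sum_n\mu_n$ with finite $\mu_n$, then $\sum_n2^{-n}\mu_n/(1+\mu_n(S))$ dominates $\pi$. So (ii) implies (iii).

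Now let $\nu$ dominate $\pi$. As $S$ is universally measurable in $\hat S$, it contains a Borel subset $S_0$ of $\hat S$ with full $\nu$-measure. Almost surely $\pi\subseteq S_0$, and $S_0$ is Borel isomorphic to a Borel subset of $\{0,1\}^\N$. Any cr-set in $\{0,1\}^\N$ with the law of the image of $\pi\cap S_0$ lies almost surely in that subset. So it suffices to treat $S=\{0,1\}^\N$.

By (\ref{sub}), the mean measure of a subordinate kernel has a density in the separable space $L^1(\nu)$. Choose subordinate kernels $m_1,m_2,\ldots$ whose densities are dense among all such densities. Lemma \ref{flow} and (\ref{sub}) give
\[ \sup_k\mathbb E\,m_k(A)=T_\pi(A)\qquad\text{for all }A\in\cS. \]
On an extension of $\Omega$, take variables $Y_{k,j}$, $k,j\in\N$, that are conditionally independent given $\omega$. Let $Y_{k,j}$ have conditional law $m_k(\omega,\cdot)$, with the missing mass placed at a point outside $S$. Then $\tau=\{Y_{k,j}\mid k,j\in\N\}\cap S$ is constructive, and
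\[ T_\tau(A)=P(m_k(A)>0\text{ for some }k). \]
This is at most $T_\pi(A)$ by subordination, and at least $\sup_k\mathbb E\,m_k(A)$. Hence $T_\tau=T_\pi$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
a) Two constructive cr-sets have a common dominating measure, so sufficiency follows from Lemma \ref{dom}. Suppose that the condition fails for $A$ and $\nu$, normalised to be a probability measure. Among the countable unions of sets $L\in\cL$ with $\nu(L\setminus A)=0$, choose one of maximal measure and call it $G$. Then $\nu(A\setminus G)>0$.

Let $\tau$ be the set of values of an i.i.d.\ sequence with law $\nu$, and compare the constructive cr-sets $\tau\setminus A$ and $\tau\setminus G$. Let $L\in\cL$. If $\nu(L\setminus A)>0$, both hit $L$ almost surely, since $\nu(G\setminus A)=0$. Otherwise $\nu(L\setminus G)=0$ by maximality, and both miss $L$ almost surely. But only the second hits $A\setminus G$.

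b) Suppose that the condition holds, and let $\pi'$ be constructive with $T_{\pi'}=T_\pi$ on $\cL$. Choose $\nu$ dominating both. The hitting functions agree on $\cL^\nu$, so Theorem \ref{main} gives $P_{\pi'}=P_\pi$. If the condition fails for some $\nu$, then Theorem \ref{main} yields $\pi'$ with $T_{\pi'}=T_\pi$ on $\cL^\nu$ and $P_{\pi'}\ne P_\pi$. As $\cL^\nu$ contains all $\nu$-null sets, $\nu$ dominates $\pi'$. By Theorem \ref{constr}, the law of $\pi'$ is constructive.
\end{proof}

\section{Arbitrary Cr-Sets and the Probability Space}

Part a) of Theorem \ref{all} is the counterpart for laws of \cite[Theorem 3.3]{He}, which concerns generators of $\sigma$-fields. For part b) we use a theorem of Carlson \cite{Ca}: if ZFC is consistent, then so is ZFC together with the statement
\begin{enumerate}
\item[(E)] For every countable family of subsets of $[0,1]$, Lebesgue measure extends to a measure whose domain contains that family.
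\end{enumerate}

\begin{proof}[Proof of Theorem \ref{all}]
a) If $\cL_\sigma=\cS$, continuity from below gives uniqueness. Otherwise let $A\in\cS\setminus\cL_\sigma$. Apply Lemma \ref{limit} on a one-point probability space, with $\pi=\emptyset$, to the two families
\[ X_\cA=S\setminus A,\qquad X'_\cA=S\setminus\bigcup\{L\in\cA\cap\cL\mid L\subseteq A\}. \]
We obtain cr-sets $\rho$ and $\rho'$. Both hit a given $L\in\cL$ with probability $0$ if $L\subseteq A$, and with probability $1$ otherwise. However, $T_\rho(A)=0$, while $T_{\rho'}(A)=1$ because $A\notin\cL_\sigma$. The last assertion holds because the Borel hierarchy of an uncountable Polish space is proper.

b) Assume (E), and let $\pi$ be a cr-set on $([0,1],\lambda)$ in a separable metric space $S$. By the axiom of choice there are maps $h_n:[0,1]\to S$ with $\pi(t)\subseteq\{h_1(t),h_2(t),\ldots\}$ for all $t$. Extend $\lambda$ to a measure $\bar\lambda$ defined on the preimages under all $h_n$ of the members of a countable base. Then the $h_n$ are measurable, and $\nu=\sum_n2^{-n}\bar\lambda\circ h_n^{-1}$ is a finite Borel measure.

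If $\nu(A)=0$, the Lebesgue measurable set $\{\pi\cap A\ne\emptyset\}$ is contained in the $\bar\lambda$-null set $\bigcup_nh_n^{-1}(A)$, and is therefore $\lambda$-null. So every cr-set on $([0,1],\lambda)$ is dominated, and Lemma \ref{dom} gives $(*)$.

Now assume the continuum hypothesis. Enumerate $[0,1]$ without repetition as $(t_\alpha)_{\alpha<\omega_1}$, and the Borel subsets of $\R$ as $(B_\alpha)_{\alpha<\omega_1}$. Put
\[ G_\alpha=\R\setminus\bigcup\{B_\beta\mid\beta<\alpha,\ B_\beta\text{ is closed},\ B_\beta\cap\Q=\emptyset\}. \]
These sets decrease, contain $\Q$ and are comeagre. Let $\rho(t_\alpha)$ consist of $\Q$ and one point from each non-empty set $G_\alpha\cap B_\beta$ with $\beta<\alpha$.

For $\alpha>\beta$, the set $\rho(t_\alpha)$ hits $B_\beta$ exactly when $G_\alpha$ does. By monotonicity, every hitting event is therefore countable or co-countable, and $\rho$ is a cr-set on $([0,1],\lambda)$. A closed set disjoint from $\Q$ is almost surely missed by $\rho$, and every other closed set is hit. Thus $\rho$ and the constant cr-set $\Q$ have the same hitting probabilities on closed sets. But every $G_\alpha$ meets $\R\setminus\Q$, so $\rho$ hits $\R\setminus\Q$ almost surely. Hence $(*)$ fails.
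\end{proof}

\bigskip
\noindent{\bf Discussion of Example \ref{ex1}.}

\smallskip
\noindent Let $\cE$ consist of all rational intervals $(a,b]$. Almost surely every point of $\tau$ is isolated in $\tau$, which gives (I). Let $A$ be a Borel set. As in the discussion of \cite[Example 1.9]{He}, the intensity of $\pi_0$ gives infinite mass to $A-z$ at each density point $z$ of $A$. By Lebesgue's density theorem and Fubini's theorem, $\tau$ hits $A$ almost surely on $\{\zeta\in A\}$. So, almost surely on $\{\tau\cap A=\emptyset\}$, the set $A$ is disjoint from the closure $\tau\cup\{\zeta\}$ of $\tau$. This gives (O).

On the other hand, every interval $(a,b]$ containing $0$ is almost surely hit by $\pi_0$. So the finite unions of rational intervals do not distinguish $\pi_0$ from $\pi_0\cup\{0\}$.

\bigskip
\noindent{\bf Discussion of Example \ref{ex2}.}

\smallskip
\noindent Choose $Y\subseteq[0,1]$ such that $Y$ and its complement both have outer measure $1$. Let $S=[0,1]$ carry the topological sum of these two subspaces, and let $\cL$ consist of the ordinary Borel sets. Let $\pi$ be a single point distributed according to the trace of $\lambda$ on $Y$. Conditions (O) and (I) hold for every $A$, with $\cE$ the rational intervals intersected with $[0,1]$. Yet a point distributed according to the trace of $\lambda$ on the complement of $Y$ has the same hitting probabilities on $\cL$ and a different law.

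Under the continuum hypothesis there is a Sierpi\'nski set, that is, an uncountable $S\subseteq[0,1]$ meeting each null set in a countable set. Every Borel subset of $S$ is an $F_\sigma$-set in $S$, so the closed sets determine all cr-sets by Theorem \ref{all}\,a). Let $\pi$ be the set of values of an i.i.d.\ sequence drawn from the normalised trace of $\lambda$ on $S$. Every uncountable closed subset of $S$ has positive measure, and so almost surely contains infinitely many points of $\pi$. Thus condition (ii) of Theorem \ref{closed} fails.

\end{document}
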